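\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\what}{\widehat}
\newcommand{\wtilde}{\widetilde}
\DeclareMathOperator{\sEnd}{\mathscr E\!\mathit{nd}}
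\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\rank}{rank}

\title[A short proof of the Miyaoka-Yau inequality]{A short proof of the
Miyaoka-Yau inequality for klt varieties, and of uniformisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greb, Kebekus, Peternell and Taji proved the Miyaoka-Yau inequality for
projective klt varieties with big and nef canonical divisor. We derive it from
semistability of the tangent sheaf by an elementary argument: Riemann-Roch on a
smooth surface, applied to one explicit vector bundle modulo a large prime. No
theory of Higgs sheaves is needed. We also give a short proof of their
uniformisation theorem, in which Simpson's metric is used on a single smooth
surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The discriminant of a vector bundle $\sE$ of rank $r$ is the class
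\[
\Delta(\sE) := 2r\cdot c_2(\sE)-(r-1)\cdot c_1(\sE)^2.
\]
Bogomolov showed that it is non-negative for semistable bundles on complex
projective surfaces. For the tangent bundle of a canonically polarised
$n$-fold, the inequality of Miyaoka and Yau \cite{Miy77,Yau77} is sharper than
what semistability alone predicts: its coefficients are those of a discriminant
in rank $n+1$. Simpson \cite{Sim88} explained this by means of the Higgs bundle
$\Omega^1\oplus\sO$. To reach the singular varieties of the minimal model
program, Greb, Kebekus, Peternell and Taji \cite{GKPT19} developed a theory of
Higgs sheaves on klt spaces. The purpose of this note is to prove their main
results without that theory.

\subsection{Main results}

The following statements are \cite[Thm.~1.1]{GKPT19} and
\cite[Thm.~8.1]{GKPT19}. Terminal varieties are smooth in codimension two, so
the second one contains \cite[Thm.~1.2]{GKPT19}.

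\begin{thm}[$\bQ$-Miyaoka-Yau inequality]\label{thm:MY}
Every complex projective klt variety $X$ of dimension $n\ge2$ with $K_X$ big and
nef satisfies
\begin{equation}\label{eq:MY}
\bigl(2(n+1)\cdot\what c_2(\sT_X)-n\cdot\what c_1(\sT_X)^2\bigr)\cdot[K_X]^{n-2}\ge0.
\end{equation}
\end{thm}

\begin{thm}[Uniformisation]\label{thm:BQ}
Suppose in addition that $X$ is smooth in codimension two and that
\eqref{eq:MY} is an equality. Then the canonical model $Z$ of $X$ is smooth in
codimension two, and has a finite, Galois, quasi-\'etale cover $Y\to Z$ by a
projective manifold whose universal cover is the unit ball $\bB^n$. The
singularities of $Z$ are therefore quotient singularities.
\end{thm}

\subsection{Outline of the proof}

Up to a positive factor, the left side of \eqref{eq:MY} equals
$\Delta(\sV\oplus\sO_S)$, where $S$ is a smooth surface mapping to $X$ and $\sV$
is the pull-back of the orbifold cotangent bundle. There is a natural map
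$\sV\to\Omega^1_S$, and a curve $C\subset S$ with $C^2>0$ on which $\sV$ is
semistable. From here on the variety $X$ plays no role.

Reduce modulo a prime $p$. The differences between local liftings of Frobenius
modulo $p^2$ define an extension
\[
0\to\sO_S\to\sH\to F^*\sV\to0,
\qquad\text{with}\quad \Delta(\sH)=p^2\cdot\Delta(\sV\oplus\sO_S).
\]
The bundle $\sH$ has a connection, which shows that the Harder-Narasimhan slopes
of $\sH|_C$ lie in an interval whose length does not depend on $p$. Riemann-Roch
then bounds $\Delta(\sH)$ from below independently of $p$. Letting $p$ tend to
infinity proves Theorem~\ref{thm:MY}.

In case of equality, Simpson's theorem maps the universal cover of $S$ to the
ball. After a quasi-\'etale cover of $Z$, we extend this map from the surface to
the whole variety, using Kodaira vanishing. The components of the extended map
turn out to be local coordinates at every point.

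\subsection{Comparison with other proofs}

Like \cite{GKPT19}, we start from Guenancia's semistability theorem and use
Flenner's restriction theorem. By themselves these give only Bogomolov's
inequality in rank $n$. In \cite{GKPT19}, the step to \eqref{eq:MY} relies on
pull-back of reflexive differentials, on Higgs sheaves over singular spaces and
$\bQ$-varieties, on a restriction theorem for them, on openness of equivariant
stability, and on Simpson's existence theorem for Hermitian-Yang-Mills metrics.
Our proof of Theorem~\ref{thm:MY} uses none of these. It does not quote any
inequality of Bogomolov type either.

The later proofs known to us, such as \cite{GT22,ZZZ25,IJZ25,Mul26}, cover more
general situations, but all pass through a Bogomolov-Gieseker inequality for
Higgs sheaves. That inequality rests either on Simpson's analysis or on Langer's
algebraic method \cite{Lan15,Lan22}, which uses the Ogus-Vologodsky
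correspondence and infinite Higgs-de Rham sequences of semistable sheaves. Here,
one extension and a slope computation on one curve suffice.

For Theorem~\ref{thm:BQ} we keep two ingredients of \cite{GKPT19}: Simpson's
theorem on a complete intersection surface, and the covers of \cite{GKP16}. A
classical theorem on formal functions then takes the place of nonabelian Hodge
theory on a resolution, descent of bundles from the resolution, and boundedness
of families of sheaves. Neither the Lipman-Zariski conjecture for klt spaces nor
Yau's uniformisation theorem is needed.

\subsection{Structure of the paper}

Section~\ref{sec:facts} states what is quoted in the proof of
Theorem~\ref{thm:MY}. Section~\ref{sec:test} constructs the surface,
Section~\ref{sec:p} studies the bundle $\sH$, and Section~\ref{sec:MY} concludes.
Section~\ref{sec:unif} treats the case of equality, and begins with the further
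results quoted there.

\subsection{Earlier work}

The idea of proving Chern class inequalities by an inverse Cartier transform,
which multiplies the discriminant by $p^2$, is Langer's \cite{Lan15}. His paper
is the closest to our Section~\ref{sec:p}. He iterates for a fixed prime and so
obtains results in positive characteristic; we take one step and vary the prime.
The bundle $\sH$ is the inverse Cartier transform \cite{OV07} of Simpson's Higgs
bundle, written as in Lan-Sheng-Zuo \cite{LSZ15} with the cocycle of
Deligne-Illusie \cite{DI87}. Step~2 in the proof of Proposition~\ref{prop:H}
checks by hand a special case of the known fact that this transform preserves
semistability. Bounding slope gaps with a connection is a standard device,
cf.~\cite{SB98}, as is Riemann-Roch for endomorphism bundles,
cf.~\cite[Sect.~3.4]{HL10}. Negativity of the conormal bundle is already used in
the restriction theorems of \cite[Lem.~3.7]{Sim92} and \cite{GKPT19}.

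Extending maps from an ample subvariety through its formal neighbourhood goes
back to Grothendieck's Lefschetz theory. Litt \cite{Lit18} applies this method
to period maps, among others. Theorem~\ref{thm:BQ} was generalised to arbitrary
klt singularities in \cite{GKPT20}; we do not reprove that generalisation.

\section{Notation and standard facts}\label{sec:facts}

\subsection{Global conventions}

Varieties are irreducible, and complex unless another field is named. A vector
bundle is a locally free sheaf. On a curve, $\mu$ denotes degree divided by
rank, and $\mu^{\max}$, $\mu^{\min}$ are the extreme Harder-Narasimhan slopes.

Throughout, $X$ is as in Theorem~\ref{thm:MY}. The Basepoint-Free Theorem
\cite[Thm.~3.3]{KM98} gives a birational morphism $\varphi:X\to Z$ to the
\emph{canonical model}, a projective klt variety with $K_Z$ ample and
$K_X\sim_\bQ\varphi^*K_Z$.

\subsection{$\bQ$-Chern classes}\label{ssec:Q}

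We recall the definition of the terms in \eqref{eq:MY}. There is an open set
$X^\circ\subseteq X$ with only quotient singularities whose complement has
codimension at least three, \cite[Prop.~9.3]{GKKP11}. It is covered by
quasi-\'etale charts $X_\alpha\to X^\circ$ with $X_\alpha$ smooth. Mumford
\cite[Sects.~2--3]{Mum83} constructs a finite Galois cover
$\gamma:\what X\to X^\circ$, with $\what X$ normal, that factors locally through
the charts. After removing another set of codimension at least three, $\what X$
is Cohen-Macaulay. The pull-backs of the $\Omega^1_{X_\alpha}$ glue to a vector
bundle $\what\Omega$ on $\what X$, equal to $\gamma^*\Omega^1_X$ over the smooth
locus. One sets
\[
\what c_2(\sT_X):=\tfrac1{\deg\gamma}\cdot
\gamma_*\bigl(c_2(\what\Omega^{\,*})\cap[\what X]\bigr)
\in A_{n-2}(X^\circ)_\bQ=A_{n-2}(X)_\bQ,
\]
and likewise for $\what c_1(\sT_X)^2$. These classes do not depend on the
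choices. If $X$ is smooth in codimension two, we take $\what X=X^\circ=X_\reg$.

\subsection{Semistability}

\begin{fact}[{Guenancia, \cite[Thm.~A]{Gue16}}]\label{fact:G}
If $Z$ is projective and klt with $K_Z$ ample, then $\sT_Z$ is slope-semistable
with respect to $K_Z$.
\end{fact}

\begin{fact}[{Flenner, \cite[Thm.~1.2]{Fle84}}]\label{fact:F}
Let $A$ be an ample divisor on a normal projective $n$-fold. If a torsion free
sheaf is slope-semistable with respect to $A$, and $m$ is sufficiently large and
divisible, then its restriction to the intersection of $n-1$ general members of
$|mA|$ is semistable.
\end{fact}

Semistability of bundles on smooth projective curves is preserved by finite
pull-back in characteristic zero, and is an open condition in families over a
Noetherian base, \cite[Lem.~3.2.2 and Prop.~2.3.1]{HL10}.

\part{Foundational material}

\section{Test surfaces}\label{sec:test}

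The next definition lists everything that we need to remember about $X$.

\begin{defn}[Test surface]\label{def:test}
A \emph{test surface} of rank $n\ge2$ over an algebraically closed field is a
tuple $(S,C,\sV,\theta)$, where $S$ is a smooth projective surface, $C\subset S$
is a smooth irreducible curve with $C^2>0$, $\sV$ is a vector bundle of rank $n$
on $S$, and $\theta:\sV\to\Omega^1_S$ is an $\sO_S$-linear map, such that
\begin{enumerate}
\item the bundle $\sV|_C$ is semistable, of degree $d>0$, and
\item the kernel of the induced map $\theta_C:\sV|_C\to\Omega^1_C$ is
semistable, of degree $\le0$.
\end{enumerate}
\end{defn}

\begin{obs}[Slope estimate]\label{obs:slope}
If $\sW\subseteq\sV|_C$ is a subsheaf of rank $w$, then
\[
\frac{\deg\sW}{w+1}\le\frac{w}{w+1}\cdot\frac dn\le\frac d{n+1},
\]
and the second inequality is strict for $w<n$. If $\theta_C(\sW)=0$, then
$\deg\sW\le0$.
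\end{obs}

\begin{prop}[Reduction to a test surface]\label{prop:red}
There exists a complex test surface of rank $n$ such that
$\Delta(\sV\oplus\sO_S)=2(n+1)\cdot c_2(\sV)-n\cdot c_1(\sV)^2$ is a positive
multiple of the left side of \eqref{eq:MY}.
\end{prop}

\begin{proof}
Choose a projective resolution $\wtilde X\to\what X$. Let $f:\wtilde X\to X^\circ$
be the induced map and $\wtilde\Omega$ the pull-back of $\what\Omega$. Locally,
$f$ factors through the smooth charts $X_\alpha$. The differentials of these
local factorisations agree with $df$ over $X_\reg$, and hence glue to a map
$\wtilde\Omega\to\Omega^1_{\wtilde X}$.

Take $m$ sufficiently large and divisible, and general members
$D_1,\dots,D_{n-1}$ of the very ample system $|mK_Z|$. Set
\[
S_Z:=D_1\cap\dots\cap D_{n-2}\quad\text{and}\quad C_Z:=S_Z\cap D_{n-1},
\]
with $S_Z=Z$ if $n=2$. Let $S$ and $C$ be their preimages in $\wtilde X$. Both
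are smooth and irreducible by Bertini's theorems, \cite[Thm.~6.3]{Jou83}. Since
$\varphi^*|mK_Z|$ is basepoint free and $\dim(X\setminus X^\circ)\le n-3$, the
set $\varphi^{-1}(S_Z)$ lies in $X^\circ$. So $S$ is projective. Put
$\sV:=\wtilde\Omega|_S$, and let $\theta$ be the composition
$\sV\to\Omega^1_{\wtilde X}|_S\to\Omega^1_S$. The projection formula gives
\[
c_2(\sV)=\deg\gamma\cdot m^{n-2}\cdot\what c_2(\sT_X)\cdot[K_X]^{n-2},
\]
and the same for $c_1^2$.

It remains to check Definition~\ref{def:test}. The smooth curve $C_Z$ avoids the
singularities of $Z$ and the set over which $\varphi$ is not an isomorphism,
since both have codimension at least two. Writing $h:C\to C_Z$ for the induced
finite map, we therefore have $\sV|_C=h^*(\Omega^1_Z|_{C_Z})$. This bundle is
semistable by Facts~\ref{fact:G} and~\ref{fact:F}. Its degree is
$d=\deg h\cdot(K_Z\cdot C_Z)>0$, and $C^2=md>0$. Finally, $\theta_C$ is the
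composition
\[
h^*(\Omega^1_Z|_{C_Z})\twoheadrightarrow h^*\Omega^1_{C_Z}\hookrightarrow\Omega^1_C .
\]
Its kernel is the pull-back of the conormal bundle
$\sO_{C_Z}(-mK_Z)^{\oplus(n-1)}$, which is semistable of negative degree.
\end{proof}

\section{Bundles of bounded instability}\label{sec:p}

\subsection{A lower bound for the discriminant}

The following estimate holds in every characteristic.

\begin{lem}[Riemann-Roch estimate]\label{lem:RR}
Let $S$ be a smooth projective surface over an algebraically closed field, and
$C\subset S$ a smooth irreducible curve with $C^2>0$. Let $\sH$ be a vector
bundle of rank $r$ on $S$, and $b$ an integer with
$\mu^{\max}(\sH|_C)-\mu^{\min}(\sH|_C)\le b$. Then $\Delta(\sH)$ is bounded below
by a number that depends only on $r$, $b$, $C^2$, $K_S\cdot C$ and $\chi(\sO_S)$.
\end{lem}

\begin{proof}
Twist $\sEnd(\sH|_C)$ by a line bundle of degree $e$. If $e<-b$, the result has
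no non-zero sections, by comparison of slopes. Twisting by a point raises $h^0$
by at most $r^2$, so in general $h^0\le r^2\max\{0,e+b+1\}$. Now let $\sM$ be a
line bundle on $S$. Filtering sections by their order of vanishing along $C$,
we find
\[
h^0(S,\sEnd\sH\otimes\sM)\le r^2\sum_{j\ge0}\max\{0,\ \sM\cdot C-jC^2+b+1\}.
\]
The sum is finite because $C^2>0$. To conclude, use Riemann-Roch and Serre
duality:
\[
r^2\chi(\sO_S)-\Delta(\sH)=\chi(\sEnd\sH)
\le h^0(\sEnd\sH)+h^0(\sEnd\sH\otimes\omega_S).\qedhere
\]
\end{proof}

\subsection{The Frobenius extension}

Let $k$ be algebraically closed of characteristic $p>0$, and let $W_2(k)$ be its
ring of Witt vectors of length two. We write $F$ for absolute Frobenius
morphisms. Any bundle $F^*\sV$ has a canonical connection
$\nabla^{\mathrm{can}}$, for which all sections of the form $F^*v$ are
horizontal.

\begin{prop}[Frobenius extension]\label{prop:H}
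Let $(S,C,\sV,\theta)$ be a test surface of rank $n$ over $k$, and let $g$ be
the genus of $C$. If $S$ has a smooth lifting to $W_2(k)$, then there exists an
extension
\[
0\to\sO_S\to\sH\to F^*\sV\to0
\quad\text{with}\quad
\mu^{\max}(\sH|_C)-\mu^{\min}(\sH|_C)\le2gn.
\]
\end{prop}

\begin{proof}
\emph{Step 1: Construction of $\sH$ and of a connection.}
Cover $S$ by affine open sets $U_i$. By smoothness, Frobenius lifts to the
corresponding open subsets of the lifting of $S$, compatibly with the Frobenius
of $W_2(k)$. If $\tilde a$ lifts a function $a$, write the $i$-th lifting of
Frobenius as $\tilde a\mapsto\tilde a^p+p\cdot\delta_i(\tilde a)$, with
$\delta_i(\tilde a)\in\sO_{U_i}$. As in \cite[proof of Thm.~2.1]{DI87}, the
formulas
\[
\zeta_i(F^*da):=a^{p-1}da+d\delta_i(\tilde a)
\quad\text{and}\quad
h_{ij}(F^*da):=\delta_j(\tilde a)-\delta_i(\tilde a)
\]
define linear maps $\zeta_i:F^*\Omega^1_S\to\Omega^1_S$ on $U_i$ and
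$h_{ij}:F^*\Omega^1_S\to\sO_S$ on $U_i\cap U_j$. Clearly $h_{ij}+h_{jl}=h_{il}$.
Since $d$ kills $p$-th powers, every local $1$-form $\eta$ satisfies
\begin{equation}\label{eq:DI}
\zeta_j(F^*\eta)-\zeta_i(F^*\eta)=d\bigl(h_{ij}(F^*\eta)\bigr).
\end{equation}

Write $\theta':=F^*\theta$. Define $\sH$ by gluing the bundles
$(\sO_S\oplus F^*\sV)|_{U_i}$, identifying $(a,s)$ over $U_i$ with
$(a-h_{ij}(\theta's),s)$ over $U_j$. Over $U_i$, consider the connection
\[
\nabla(a,s):=\bigl(da+\zeta_i(\theta's),\ \nabla^{\mathrm{can}}s\bigr).
\]
By \eqref{eq:DI}, these connections agree on overlaps for sections of the form
$(a,F^*v)$. Such sections generate $\sH$, so we obtain a global connection. It
restricts to a connection $\nabla:\sH|_C\to\sH|_C\otimes\Omega^1_C$.

\smallskip
\emph{Step 2: Invariant subbundles do not destabilise.}
Let $0\ne\sG\subseteq\sH|_C$ be a $\nabla$-invariant subbundle. We claim that
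\begin{equation}\label{eq:inv}
\mu(\sG)\le\frac{pd}{n+1}=\mu(\sH|_C).
\end{equation}
Let $K$ be the function field of $C$. A rational frame of $\sV|_C$ identifies
the generic fibre of $F^*\sV|_C$ with $K^n$, and $\nabla^{\mathrm{can}}$ with
componentwise differentiation. The image of $\sG$ is an invariant subspace of
$K^n$. The entries of its reduced row echelon basis therefore have derivative
zero, and so are $p$-th powers. In other words, there is a subbundle
$\sW\subseteq\sV|_C$, say of rank $w$, such that the image of $\sG$ is a subsheaf
of full rank in $F^*\sW$. Since $\deg(\sG\cap\sO_C)\le0$, we get
\[
\deg\sG\le p\cdot\deg\sW.
\]

If $\sG\cap\sO_C\ne0$, then $\rank\sG=w+1$, and \eqref{eq:inv} follows from
Observation~\ref{obs:slope}.

Suppose that $\sG\cap\sO_C=0$, and work in a chart $U_i$ that meets $C$. Given a
rational section $v$ of $\sW$, there is $a\in K$ such that $(a,F^*v)$ is a
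rational section of $\sG$. The second component of $\nabla(a,F^*v)$ is zero. By
invariance, so is the first:
\[
da+\zeta_i\bigl(F^*\theta(v)\bigr)=0\quad\text{in }\Omega^1_K.
\]
Recall that the Cartier operator $\Car:\Omega^1_K\to\Omega^1_K$ is additive, kills
exact forms, and sends $y^px^{p-1}dx$ to $y\,dx$, \cite[Thm.~7.2]{Kat70}. By the
formula for $\zeta_i$, it sends the left side to $\theta_C(v)$. Hence
$\theta_C(\sW)=0$. Observation~\ref{obs:slope} gives $\deg\sG\le0$, and
\eqref{eq:inv} follows again.

\smallskip
\emph{Step 3: End of proof.}
Let $0=\sG_0\subsetneq\dots\subsetneq\sG_\ell=\sH|_C$ be the Harder-Narasimhan
filtration, with slopes $\mu_1>\dots>\mu_\ell$. For $0<i<\ell$, the bundle $\sG_i$
violates \eqref{eq:inv}, so it is not invariant. The $\sO_C$-linear map
$\sG_i\to(\sH|_C/\sG_i)\otimes\Omega^1_C$ induced by $\nabla$ is thus non-zero,
which forces $\mu_i\le\mu_{i+1}+2g-2$. As $\ell\le n+1$, we obtain
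$\mu_1-\mu_\ell\le2gn$.
\end{proof}

\part{The inequality and the case of equality}

\section{The $\bQ$-Miyaoka-Yau inequality}\label{sec:MY}

\begin{thm}[Inequality for test surfaces]\label{thm:surf}
Every complex test surface satisfies $\Delta(\sV\oplus\sO_S)\ge0$.
\end{thm}

\begin{proof}
The tuple $(S,C,\sV,\theta)$ is defined over a finitely generated subring
$R\subset\bC$. After inverting an element of $R$, we may assume that $R$ is smooth
over $\bZ$, that the models of $S$ and $C$ are smooth and projective over $R$ with
geometrically connected fibres, and that the model of $\sV$ is locally free. We
may also assume that the cokernel of $\theta_C$ is flat over $R$, so that the
kernel of $\theta_C$ is flat and commutes with base change. By openness of
semistability, after inverting one more element all geometric fibres are test
surfaces. The numbers $g$, $C^2$, $K_S\cdot C$, $\chi(\sO_S)$ and
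$\Delta(\sV\oplus\sO_S)$ are the same for all fibres.

For all but finitely many primes $p$ there is a homomorphism
$R\to k:=\overline{\mathbb F}_p$. It lifts to $W_2(k)$ because $R$ is smooth over
$\bZ$. The fibre over $k$ therefore lifts to $W_2(k)$, and
Proposition~\ref{prop:H} provides a bundle $\sH$ of rank $n+1$ on it, with
$c_i(\sH)=c_i(F^*\sV)=p^i\cdot c_i(\sV)$. By Lemma~\ref{lem:RR} with $b=2gn$,
there is a constant $c$, independent of $p$, such that
\[
p^2\cdot\Delta(\sV\oplus\sO_S)=\Delta(\sH)\ge-c.
\]
Divide by $p^2$ and let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MY}]
Combine Proposition~\ref{prop:red} and Theorem~\ref{thm:surf}.
\end{proof}

\section{Uniformisation}\label{sec:unif}

\subsection{Preparation for the proof of Theorem~\ref{thm:BQ}}

We quote three further results.

\begin{fact}[{Simpson, \cite[Thm.~1, Prop.~3.4 and Sect.~8]{Sim88}}]\label{fact:S}
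Let $\sE=\sE^1\oplus\sE^0$ be a vector bundle on a smooth projective surface $S$,
and let $\Theta:\sE\to\sE\otimes\Omega^1_S$ be a linear map with
$\Theta(\sE^1)\subseteq\sE^0\otimes\Omega^1_S$ and $\Theta(\sE^0)=0$. Suppose that
$(\sE,\Theta)$ is stable for some ample class, that is, all $\Theta$-invariant
subsheaves $\sG$ with $0<\rank\sG<\rank\sE$ have smaller slope than $\sE$. If
$\Delta(\sE)=0$, then $\sE$ has a Hermitian metric with $\sE^1\perp\sE^0$ and
with Chern connection $D_0$, such that $D_0+\Theta+\Theta^*$ is projectively
flat.
\end{fact}

\begin{fact}[{Greb-Kebekus-Peternell, \cite[Thm.~1.5]{GKP16}}]\label{fact:GKP}
Every projective klt variety has a finite, Galois, quasi-\'etale cover by a
normal variety $Y$ for which the surjection $\pi_1(Y_\reg)\to\pi_1(Y)$ induces
an isomorphism of profinite completions.
\end{fact}

\begin{fact}[{Hironaka-Matsumura, \cite[Thms.~2.7 and~3.3]{HM68}}]\label{fact:HM}
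Let $Y\to\bP^n$ be a finite surjective morphism of varieties, and $S\subseteq Y$
the preimage of a linear subspace of positive dimension. Then every formal
rational function on the completion of $Y$ along $S$ comes from a rational
function on $Y$.
\end{fact}

Given a connected complex space $M$, a representation $\rho:\pi_1(M)\to\PU(1,n)$
defines a flat $\bP^n$-bundle $P\to M$, with an open subbundle $P^+$ whose fibre
is $\bB^n$. In flat trivialisations, a holomorphic section $\sigma$ is given by
local maps to $\bP^n$. Where $M$ is smooth, their differentials define a map
$\nabla\sigma:\sT_M\to\sigma^*\sT_{P/M}$.

In the setting of Theorem~\ref{thm:BQ}, we carry out the construction of
Proposition~\ref{prop:red} with $\wtilde X=X_\reg$. Then
$S=\varphi^{-1}(S_Z)\subseteq X_\reg$, the bundle $\sV$ is $\Omega^1_X|_S$, and
$\theta$ is the restriction of forms. The following is Simpson's construction of
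the period map, cf.~\cite[Sect.~9]{Sim88}.

\begin{prop}[Period map on the surface]\label{prop:period}
In the setting of Theorem~\ref{thm:BQ}, there exist a representation
$\rho:\pi_1(S)\to\PU(1,n)$, a holomorphic section $\sigma:S\to P^+$, and an
isomorphism $\sigma^*\sT_{P/S}\cong\sT_X|_S$ that identifies $\nabla\sigma$ with
the inclusion $\sT_S\to\sT_X|_S$. Moreover, $\sV=\Omega^1_X|_S$ is ample.
\end{prop}

\begin{proof}
Set $\sE:=\sV\oplus\sO_S$ and $\Theta(v,a):=(0,\theta(v))$. By assumption,
$\Delta(\sE)=0$. To check stability, let $\sG\subset\sE$ be saturated and
invariant, with $0<\rank\sG\le n$. Then $\sG$ is locally free, and a subbundle
away from finitely many points, so $\sG|_C$ is a subsheaf of $\sE|_C$. Its image
$\sW$ in $\sV|_C$ satisfies $\deg\sG|_C\le\deg\sW$. Either $\sG|_C\cap\sO_C\ne0$
and $\rank\sG=\rank\sW+1$, or invariance forces $\theta_C(\sW)=0$. In both cases
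Observation~\ref{obs:slope} gives $\mu(\sG|_C)<\mu(\sE|_C)$, and the difference is
then at least $(n+1)^{-2}$. If $A$ is ample, the $A$-slopes of subsheaves of
$\sE$ are bounded above. So $(\sE,\Theta)$ is stable for the ample class
$C+\varepsilon A$ when $0<\varepsilon\ll1$.

Let $D=D_0+\Theta+\Theta^*$ be the connection of Fact~\ref{fact:S}. Since
$\Theta+\Theta^*$ is self-adjoint and exchanges the two summands, $D$ preserves
the form of signature $(1,n)$ obtained by changing the sign of the metric on
$\sV$. The bundle $P$ of lines in $\sE^*=\sV^*\oplus\sO_S$ is thus flat, with
monodromy in $\PU(1,n)$, and the line $\sO_S$ is a section $\sigma$ of $P^+$. Its
derivative is the second fundamental form of this line, which is the transpose
of $\theta$, up to sign. This form has type $(1,0)$, so $\sigma$ is holomorphic.
The $(0,1)$-part of $D$ preserves $\sO_S\subset\sE^*$, and induces the given
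holomorphic structures on $\sO_S$ and on $\sE^*/\sO_S=\sV^*$. Hence
$\sigma^*\sT_{P/S}\cong\sV^*$, and for the right choice of sign $\nabla\sigma$
is the inclusion.

In particular, $\sigma$ is locally an immersion into $\bB^n$, and $\sV^*$ is the
pull-back of $\sT_{\bB^n}$. The Bergman metric is $\PU(1,n)$-invariant and has
negative holomorphic bisectional curvature. So $\sV$ is Griffiths positive, and
therefore ample.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BQ}}

\subsubsection*{Step 1: The canonical model}
By Proposition~\ref{prop:period}, $K_X|_S$ is ample. The birational morphism
$S\to S_Z$ is therefore finite. The general complete intersection $S_Z$ is
normal, so $S\cong S_Z$. A variety is smooth along any smooth complete
intersection of Cartier divisors, hence $S_Z\subseteq Z_\reg$. Since $S_Z$ meets
every subvariety of codimension at most two, $Z$ is smooth in codimension two.
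Both $\sT_X|_S$ and $\sT_Z|_{S_Z}$ are extensions of
$\sO_S(mK_X)^{\oplus(n-2)}$ by $\sT_S$. They have the same Chern classes, so
equality holds in \eqref{eq:MY} for $Z$.

\subsubsection*{Step 2: Choice of a cover}
Let $Y\to Z$ be the cover of Fact~\ref{fact:GKP}. It is \'etale over $Z_\reg$ by
purity of the branch locus, and $Y$ is klt by \cite[Prop.~5.20]{KM98}. So $Y$ is
smooth in codimension two, $K_Y$ is ample, and equality holds in \eqref{eq:MY}
for $Y$. We have to show that $Y$ is smooth and covered by the ball.

Apply Proposition~\ref{prop:period} to $Y$. From now on, $S\subseteq Y_\reg$ is
an intersection of $n-2$ general members of $|mK_Y|$, and $\sV$, $\rho$, $\sigma$
refer to this surface. By the Lefschetz theorem \cite[Sect.~II.1.2]{GM88}, we
have $\pi_1(S)\cong\pi_1(Y_\reg)$. The image of $\rho$ is a finitely generated
linear group, hence residually finite by Malcev's theorem. The kernel of
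$\pi_1(Y_\reg)\to\pi_1(Y)$ dies in every finite quotient, so $\rho$ factors
through $\pi_1(Y)$. The flat bundle thus extends to a flat bundle $P\to Y$. Its
relative anticanonical bundle is relatively ample, so $P$ is projective, and
$\sigma:S\to P$ is algebraic by GAGA.

\subsubsection*{Step 3: Extension of $\sigma$ to a neighbourhood of $S$}
Let $\sI$ be the ideal sheaf of $S$, and $j\ge1$. As $P\to Y$ is smooth, the
obstruction to extending a section that restricts to $\sigma$ from the subscheme
defined by $\sI^j$ to the one defined by $\sI^{j+1}$ lies in
\[
H^1\bigl(S,\ \sigma^*\sT_{P/Y}\otimes\sI^j/\sI^{j+1}\bigr).
\]
Here $\sigma^*\sT_{P/Y}\cong\sV^*$, and $\sI^j/\sI^{j+1}$ is a sum of copies of
$(\det\sV)^{-jm}$. The Serre dual of the obstruction space is thus a sum of
copies of $H^1(S,\omega_S\otimes\sV\otimes(\det\sV)^{jm})$. This group is zero by
Griffiths' vanishing theorem, that is, by Kodaira vanishing on $\bP(\sV)$ for the
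ample line bundle $\sO(n+1)\otimes(\det\sV)^{jm-1}$. So $\sigma$ extends to the
formal completion of $Y$ along $S$.

Complete the equations of $S$ to $n+1$ sections of $\sO_Y(mK_Y)$ without common
zero. This exhibits $S$ as the preimage of a plane under a finite surjection
$Y\to\bP^n$. Embed $P$ in a projective space. By Fact~\ref{fact:HM}, the affine
coordinates of the formal section are rational functions on $Y$. By faithful
flatness of completion, they are regular at those points of $S$ where they are
formally regular. Hence $\sigma$ extends to a section $\sigma:U\to P$ over a
Zariski-open set with $S\subseteq U\subseteq Y_\reg$. Since $Y\setminus U$ misses
$S$, it has codimension at least three.

\subsubsection*{Step 4: The map $\nabla\sigma$ is an isomorphism on $U$}
Along $S$, the map $\nabla\sigma:\sT_U\to\sigma^*\sT_{P/Y}$ is an endomorphism of
$\sT_Y|_S=\sV^*$ that is the identity on $\sT_S$. It differs from the identity
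by a map from the normal bundle $\sO_S(mK_Y)^{\oplus(n-2)}$ to $\sV^*$. Any such
map is zero, because $K_Y$ and $\sV$ are ample. The zero divisor of
$\det\nabla\sigma$ is therefore disjoint from $S$. By the Remmert-Stein theorem
its closure is a divisor in $Y$, still disjoint from $S$, and hence empty.

\subsubsection*{Step 5: The section stays in the closed ball}
Let $T\subseteq|mK_Y|^{\times(n-2)}$ be the set of tuples $t$ whose intersection
$S_t$ is a smooth surface contained in $U$. This set is Zariski-open, hence
connected, and the $S_t$ form a smooth proper family over it. Consider
\[
T^+:=\{t\in T\mid\sigma(S_t)\subset P^+\}.
\]
This set is open in the Euclidean topology and contains the tuple that defines
$S$. If $t\in T$ lies in its closure, then $\sigma|_{S_t}$ is locally a holomorphic
map to the closed unit ball in $\bC^n$, and an immersion by Step~4. By the
maximum principle it does not meet the boundary sphere. So $T^+$ is closed, and
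$T^+=T$. The union of the $S_t$ is dense in $Y$. It follows that $\sigma(U)$ lies
in the closure of $P^+$.

\subsubsection*{Step 6: End of proof}
Let $y\in Y$ be any point, and choose a flat trivialisation of $P$ near $y$. By
Step~5, $\sigma$ is given there by bounded holomorphic functions
$u_1,\dots,u_n$, defined away from $Y\setminus U$. They extend across
$Y\setminus U$ because $Y$ is normal. By Step~4 they are local coordinates at
points of $U$. The commuting vector fields $\partial_i=\partial/\partial u_i$
extend to derivations of the analytic local ring $\sO_{Y,y}$, again by normality.
As in a classical lemma of Zariski, consider the Taylor homomorphism
\[
\what{\sO}_{Y,y}\to\bC[[t_1,\dots,t_n]],\qquad
a\mapsto\sum_\alpha\frac{(\partial^\alpha a)(y)}{\alpha!}\,t^\alpha .
\]
It sends $u_i-u_i(y)$ to $t_i$, so it is surjective. Its source is a domain of
dimension $n$, so it is an isomorphism. Thus $Y$ is smooth at $y$, and
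$(u_1,\dots,u_n)$ is a coordinate system there. Being an open map, it takes its
values in the open ball.

The section $\sigma$ now defines a $\rho$-equivariant local biholomorphism from
the universal cover of $Y$ to $\bB^n$. The pull-back of the Bergman metric
descends to the compact manifold $Y$, and is therefore complete. A local isometry
from a complete manifold to a connected one is a covering map. Since $\bB^n$ is
simply connected, the universal cover of $Y$ is biholomorphic to $\bB^n$. \qed

\end{document}
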